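\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\sP}{\mathsf P}
\newcommand{\cs}{\mathrm{cs}}

\begin{document}

\title{Maximal regularity for the heat equation on Riemannian manifolds with conical singularities via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Behrndt's maximal regularity theorem for the heat equation on compact Riemannian manifolds with conical singularities, in weighted Sobolev spaces with discrete asymptotics and for all non-exceptional weights. It rests on the maximum principle, interior estimates, and the Fredholm theorem for the Laplace operator. Neither heat kernel asymptotics nor a resolvent calculus is needed. The same argument covers H\"older spaces. There the original statement needs a correction to the weight in the time H\"older norm, and we prove the corrected statement and show that the correction is sharp.
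\end{abstract}

\section{Introduction}
Let $(M,g)$ be a compact Riemannian manifold of dimension $m\geq3$ with conical singularities, let $M'$ be its smooth part, and let $I=(0,T)$ with $0<T<\infty$. This paper is about the Cauchy problem
\begin{equation}\label{Heat}
\partial_tu=\Delta u+f\quad\mbox{on }I\times M',\qquad u(0,\cdot)=0.
\end{equation}
However fast $f$ decays at a singularity, $u$ will usually contain terms of certain fixed orders in the distance to that singularity. Behrndt \cite{Behrndt} therefore added finitely many such terms, the discrete asymptotics, to the weighted Sobolev spaces. He showed that in the enlarged spaces $u$ gains two derivatives and two orders of decay over $f$, for every non-exceptional weight $\bg>2-m$ \cite[Thm.~4.8]{Behrndt}. This is the linear theory behind his work on Lagrangian mean curvature flow \cite{BehrndtMCF}. We prove the result in its full generality as Theorem \ref{Sobolev}.

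Two methods have been used for results of this kind. Behrndt starts from the parametrix construction of Mooers \cite{Mooers}, extracts pointwise bounds for the expansion of the heat kernel, and estimates the resulting convolutions. Coriasco, Schrohe, and Seiler \cite{CSS}, Roidos and Schrohe \cite{RS}, and Schrohe and Seiler \cite{SS} analyse the resolvent in the cone calculus and then use abstract maximal regularity theorems; see \cite{Schrohe} for a survey. The work closest to ours is that of Roidos \cite{Roidos}. For warped cones he transfers $R$-sectoriality from one realization of $\Delta$ to the domains of its powers, which raises the weight and the differentiability together.

Our proof needs no information about the heat kernel or the resolvent near the singularities. Let $\rho$ be a radius function. If $2-m<\bg<0$, then $\rho^\bg$ is a barrier, and the maximum principle gives the solution operator $K$ of \eqref{Heat}. If we add a large potential $\Lambda\rho^{-2}$ to the equation, the same barrier gives a solution operator $K_\Lambda$ at any prescribed weight. The two are related by
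\begin{equation}\label{Identity}
\partial_tK=\partial_tK_\Lambda+K\,\Lambda\rho^{-2}\,\partial_tK_\Lambda.
\end{equation}
On the right, $K$ is needed only at a weight lower by two. Once $\partial_tu$ has been estimated in this way, the asymptotics of $u$ are read off from an elliptic equation at each fixed time. So the theorem follows by induction on the weight.

Several ingredients are borrowed. The spaces, and the index count in Proposition \ref{Elliptic}, are from \cite{Behrndt}. Reducing weighted estimates to a zeroth order estimate by scaling is standard, see Krylov \cite{Krylov99} and \cite[\S4.2]{Behrndt}, and Seo \cite{Seo} obtains such zeroth order estimates from superharmonic weights. Singular potentials are used to obtain weighted solvability by Shao \cite{Shao}. Treating $\partial_tu$ as the free term of an elliptic equation is an old idea in the study of conical points, compare \cite{KM}, and it is suggested in the proof of \cite[Thm.~4.5]{Behrndt}. What we add is \eqref{Identity}, which supplies the estimate for $\partial_tu$ that such an iteration requires.

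The argument treats H\"older spaces at the same time. However, the H\"older statement \cite[Thm.~4.5]{Behrndt} is false as printed, so we do not prove it verbatim. Under the same hypotheses, Theorem \ref{Hoelder} gives all of its conclusions except that H\"older continuity in time holds at the weight $\bg-\alpha$ instead of $\bg$. We show by an example that this loss cannot be reduced.

The paper is arranged as follows. In \S\ref{Cones} we set up the weighted spaces and the elliptic theory. In \S\ref{Potential} we construct $K_\Lambda$. In \S\ref{Cauchy} we carry out the induction, deduce the two theorems, and give the counterexamples. No result of \cite{Behrndt} is used in the proofs.

\section{Riemannian manifolds with conical singularities}\label{Cones}

\begin{Def}
Let $M$ be a compact metric space such that $M'=M\setminus\{x_1,\ldots,x_n\}$ is a connected $m$-manifold, with distance induced by a Riemannian metric $g$. We call $x_1,\ldots,x_n$ conical singularities if they have disjoint punctured neighbourhoods $S_i\cong\Sigma_i\times(0,R)$ on which
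\[
|\nabla^j(g-g_i)|=O(r^{\mu_i-j})\quad\mbox{as }r\to0,\mbox{ for all }j\geq0.
\]
Here $\mu_i>0$, $(\Sigma_i,h_i)$ is a closed connected Riemannian manifold, and $g_i=\mathrm dr^2+r^2h_i$ is the metric of the cone $C_i=\Sigma_i\times(0,\infty)$, used to compute $\nabla$ and $|\cdot|$.
\end{Def}

Throughout, $m\geq3$ and $k\geq2$. Fix a smooth function $\rho:M'\to(0,1]$ that equals $r$ near each $x_i$ and equals $1$ outside the sets $S_i\cap\{r<R/2\}$. Fix also smooth cutoff functions $\chi_i$, supported in $S_i\cap\{r<R/2\}$ and equal to $1$ near $x_i$. For $\bg\in\mathbb R^n$ the function $\rho^\bg$ is $\rho^{\gamma_i}$ on $S_i$ and $1$ elsewhere. Inequalities between weights, and the addition of a real number to a weight, are meant componentwise.

\subsection{Weighted H\"older and Sobolev spaces}
The spaces $W^{l,p}_\bg$, $C^l_\bg$, and $C^{l,\alpha}_\bg$ of functions on $M'$ are defined by the norms
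\begin{gather*}
\|u\|_{W^{l,p}_\bg}^p=\sum_{j=0}^l\int_{M'}|\rho^{j-\bg}\nabla^ju|^p\rho^{-m}\,\mathrm dV_g,\qquad
\|u\|_{C^l_\bg}=\sum_{j=0}^l\sup_{M'}|\rho^{j-\bg}\nabla^ju|,\\
\|u\|_{C^{l,\alpha}_\bg}=\|u\|_{C^l_\bg}+[\nabla^lu]_{\alpha,\bg-l-\alpha}.
\end{gather*}
Here $[F]_{\alpha,\bd}$ is the supremum of $\min\{\rho(x)^{-\bd},\rho(y)^{-\bd}\}|F(x)-F(y)|/d(x,y)^\alpha$ over all $y\neq x$ within the injectivity radius at $x$, and tensors are compared by parallel transport. This is the usual scale invariant H\"older norm; Remark \ref{Printed} deals with the variant printed in \cite{Behrndt}. We put $L^p_\bg=W^{0,p}_\bg$ and $L^\infty_\bg=\rho^\bg L^\infty$, and we write $C^\infty_\cs$ for the smooth functions with compact support in $M'$.

We treat two cases together:
\[
E^l_\bg=W^{l,p}_\bg\ \mbox{ with }1<p<\infty,\qquad\mbox{or}\qquad E^l_\bg=C^{l,\alpha}_\bg\ \mbox{ with }0<\alpha<1,\ p=\infty.
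\]
Cover $M'$ by coordinate balls $B_\nu$ with radii comparable to the value $\rho_\nu$ of $\rho$ at their centres. We can arrange that the doubled balls have bounded overlap, and that in rescaled coordinates the metrics $\rho_\nu^{-2}g$ on them are uniformly positive and bounded in every $C^j$. The norm of $E^l_\bg$ is then equivalent to the $\ell^p$-norm of the sequence $\rho_\nu^{-\bg}\|u\|_{E^l(B_\nu)}$, where $E^l(B_\nu)$ is the unweighted space in the rescaled coordinates. The corresponding local statements thus give three familiar facts:
\begin{itemize}
\item the inclusion $E^k_\bg\subset E^{k-2}_{\bg-2}$ is compact;
\item $\bigcap_lE^l_\bg\subset C^\infty_\bg:=\bigcap_lC^l_\bg$;
\item if $u\in L^p_\bg$ and $\Delta u\in E^{k-2}_{\bg-2}$, then $u\in E^k_\bg$.
\end{itemize}

\subsection{The Laplace operator and discrete asymptotics}
Put $q(\lambda)=\lambda(\lambda+m-2)$. A function $r^\lambda\varphi$ on $C_i$ is harmonic exactly when $\Delta_{h_i}\varphi=-q(\lambda)\varphi$. Let $\mathcal D_i$ be the discrete set of those $\lambda\geq0$ for which a nonzero such function exists. Let $H_\bg$ be the direct sum over $i$ of the spans of these functions with $0\leq\lambda<\gamma_i$. We quote the following elliptic result, which is due to Lockhart and McOwen \cite{LM} for Sobolev spaces; see also \cite[\S2.3]{Joyce}, and \cite{MP}, \cite[Ch.~6]{Marshall} for H\"older spaces.

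\begin{Thm}\label{Fredholm}
If $\bg>2-m$ and $\gamma_i\notin\mathcal D_i$ for all $i$, then $\Delta:E^k_\bg\to E^{k-2}_{\bg-2}$ is Fredholm of index $-\dim H_\bg$.
\end{Thm}

Let $\mathcal E_i=\mathcal D_i+\{0,2,4,\ldots\}$. We call $\bg$ \emph{admissible} if $\bg>2-m$ and $\gamma_i\notin\mathcal E_i$ for all $i$. Let $V_\bg$ be the direct sum over $i$ of the spans of the functions $r^{\lambda+2l}\varphi$ on $C_i$, where $r^\lambda\varphi$ is harmonic, $\lambda\geq0$, $l\in\{0,1,\ldots\}$, and $\lambda+2l<\gamma_i$. Then $V_\bg=H_\bg\oplus r^2V_{\bg-2}$. The cone Laplacians $\Delta_{g_i}$ together define a map $\Delta_C:V_\bg\to V_{\bg-2}$.

To transplant these functions to $M'$, fix $\nu_i\in(0,\mu_i)$ with $(\mathcal E_i+\nu_i)\cap\mathcal D_i=\emptyset$. This condition excludes only countably many values.

\begin{Prop}\label{Lift}
There is a linear map $\Psi:\bigcup_\bg V_\bg\to C^\infty(M')$ with the following properties. If $v$ is homogeneous of degree $\beta$ on $C_i$, then $\Psi v$ is supported in $S_i$, and
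\begin{equation}\label{LiftEq}
\Psi v-\chi_iv\in C^\infty_{\beta+\nu_i},\qquad\Delta\Psi v-\Psi\Delta_Cv\in C^\infty_\cs.
\end{equation}
\end{Prop}

\begin{proof}
We define $\Psi$ on a basis of functions $v=r^{\lambda+2l}\varphi$ by induction on $l$, arranging that $\Psi v-\chi_iv\in\bigcap_jW^{j,2}_{\beta+\nu_i}$. Put $\delta_i=\beta+\nu_i$, and let the other components of $\bd$ be $-\frac12$. By the induction hypothesis and $\nu_i<\mu_i$, the function $e=\Delta(\chi_iv)-\Psi\Delta_Cv$ lies in $\bigcap_jW^{j,2}_{\bd-2}$. The range of $\Delta:W^{2,2}_\bd\to L^2_{\bd-2}$ is closed and of finite codimension, and $C^\infty_\cs$ is dense in $L^2_{\bd-2}$. Hence $e+\Delta w\in C^\infty_\cs$ for some $w\in W^{2,2}_\bd$. Elliptic regularity gives $w\in\bigcap_jW^{j,2}_\bd$, and we set $\Psi v=\chi_i(v+w)$.
\end{proof}

The spaces with discrete asymptotics are
\[
W^{l,p}_{\bg,\sP}=W^{l,p}_\bg\oplus\Psi V_\bg,\qquad C^l_{\bg,\sP}=C^l_\bg\oplus\Psi V_\bg,\qquad C^{l,\alpha}_{\bg,\sP}=C^{l,\alpha}_\bg\oplus\Psi V_\bg,
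\]
with any norm on the finite dimensional summand. Comparing leading terms shows that the sums are direct and that $\Psi$ is injective. We write $X^l_\bg=E^l_\bg\oplus\Psi V_\bg$ for the first or the third space, according to the case. Note that $X^l_\bg=E^l_\bg$ if $\bg\leq0$.

Let $\bg$ be admissible. Then $\gamma_i-2\notin\mathcal E_i$, so $X^k_\bg\subset X^{k-2}_{\bg-2}$. By \eqref{LiftEq}, $\Delta$ also maps $X^k_\bg$ into $X^{k-2}_{\bg-2}$. Moreover
\begin{equation}\label{Embed}
X^k_\bg\subset E^k_\ba\quad\mbox{and}\quad X^{k-2}_{\bg-2}\subset E^{k-2}_{\ba-2}\qquad\mbox{if }\ba<0\mbox{ and }\ba\leq\bg.
\end{equation}

\begin{Prop}\label{Elliptic}
Let $\bg$ be admissible and $\ba>2-m$. If $u\in E^k_\ba$ and $(1-\Delta)u\in X^{k-2}_{\bg-2}$, then $u\in X^k_\bg$ and $\|u\|_{X^k_\bg}\leq C\|(1-\Delta)u\|_{X^{k-2}_{\bg-2}}$.
\end{Prop}

\begin{proof}
We may decrease $\ba$ so that $\ba<0$ and $\ba\leq\bg$. We first show that $1-\Delta$ is injective on $E^k_\ba$. An element $v$ of the kernel lies in $C^\infty_\ba$. Choose $b$ with $2-m<b<\ba$. Since $q(b)<0$, we have $\Delta\rho^b<0$ near the singularities, so $\phi=\rho^b+C$ satisfies $(1-\Delta)\phi>0$ for large $C$. For $\varepsilon>0$ the functions $\pm v-\varepsilon\phi$ tend to $-\infty$ at the singularities and cannot have a positive maximum. Thus $v=0$.

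By Theorem \ref{Fredholm} and compactness of the inclusion, $1-\Delta:E^k_\bg\to E^{k-2}_{\bg-2}$ has index $-\dim H_\bg$. Hence $1-\Delta:X^k_\bg\to X^{k-2}_{\bg-2}$ has index
\[
-\dim H_\bg+\dim V_\bg-\dim V_{\bg-2}=0.
\]
It is injective by \eqref{Embed}, and so it is an isomorphism. The preimage of $(1-\Delta)u$ in $X^k_\bg$ equals $u$, again by injectivity on $E^k_\ba$.
\end{proof}

\begin{Rem}
The spaces do not depend on the choice of $\Psi$, so they are those of \cite{Behrndt}. Indeed, if $u\in E^k_\ba$ and $\Delta u\in X^{k-2}_{\bg-2}$, then $u\in X^k_\bg$, because each application of Proposition \ref{Elliptic} to $u-\Delta u$ raises the weight of $u$ by up to two. If $\Psi'$ is another map satisfying \eqref{LiftEq} for some $\nu_i>0$, induction on the degree of $v$ therefore gives $\Psi'v\in X^k_\bg$ for every admissible $\bg$. Counting dimensions shows that the two sums agree.
\end{Rem}

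\section{The heat operator with an inverse square potential}\label{Potential}

\subsection{Parabolic spaces and interior estimates}
We abbreviate $L^p(I;X)$ to $L^p(X)$. In the H\"older case, $L^\infty(X)$ means the measurable functions $u$ on $I\times M'$ for which $\|u(t)\|_X$ is essentially bounded. The coefficients of the discrete asymptotics are then measurable in $t$, since they are obtained successively as limits for $r\to0$.

We extend all functions by zero to $t<0$, and we take derivatives in the sense of distributions on $(-\infty,T)\times M'$. The initial condition is then part of the equation: if $u,\partial_tu\in L^p(X)$, then $u(t)=\int_0^t\partial_tu$.

The only parabolic estimate we quote is the classical interior one.

\begin{Thm}\label{Interior}
Let $B\Subset B'$ be balls in $\mathbb R^m$, and let $L$ be a uniformly elliptic second order operator on $B'$ with smooth coefficients independent of $t$. If $u\in L^p((-\infty,S)\times B')$ vanishes for $t<0$ and $(\partial_t-L)u=f$, then
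\[
\|u\|_{L^p((0,S);E^k(B))}\leq C\bigl(\|f\|_{L^p((0,S);E^{k-2}(B'))}+\|u\|_{L^p((0,S)\times B')}\bigr)
\]
whenever the right side is finite. The constant is independent of $S$, and depends on $L$ only through its ellipticity and bounds for finitely many derivatives of its coefficients.
\end{Thm}

\noindent See \cite[Ch.~5, \S2]{Krylov} for Sobolev spaces. For H\"older spaces see Brandt \cite{Brandt} and Knerr \cite{Knerr}, whose estimates require no H\"older continuity of $f$ in time. To pass from the estimates for regular solutions on a unit cylinder to the form above, mollify in $t$, differentiate the equation in $x$ if $k>2$, and take the $\ell^p$-norm over unit time intervals.

\subsection{Solvability by barriers}
For $\Lambda\geq0$ let $P_\Lambda=\partial_t-\Delta+\Lambda\rho^{-2}$.

\begin{Prop}\label{Barrier}
Suppose that $q(\gamma_i)<\Lambda$ for all $i$. For each $f\in L^p(E^{k-2}_{\bg-2})$ there is a unique $u=K_\Lambda f\in L^p(E^k_\bg)$ with $P_\Lambda u=f$, and
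\[
\|u\|_{L^p(E^k_\bg)}+\|\partial_tu\|_{L^p(E^{k-2}_{\bg-2})}\leq C\|f\|_{L^p(E^{k-2}_{\bg-2})}.
\]
\end{Prop}

\begin{proof}
Near $x_i$ we have $\Delta\rho^\bg=(q(\gamma_i)+o(1))\rho^{\bg-2}$. So there are $\kappa,c>0$ with
\[
P_\Lambda(e^{\kappa t}\rho^\bg)\geq c\rho^{\bg-2}\quad\mbox{on }I\times M'.
\]
Since $q(2-m-\gamma_i)=q(\gamma_i)$, the same holds with $2-m-\bg$ in place of $\bg$.

For small $s>0$ let $G_s$ be the solution operator of $P_\Lambda$ on the smooth relatively compact domain $\{\rho>s\}$, with zero initial and boundary values. Its kernel $H_s(t,x,y)$ is nonnegative and symmetric in $x,y$. Comparison with the two supersolutions gives, uniformly in $s$,
\begin{align*}
\int_0^T\!\!\int H_s(t,x,y)\rho(y)^{\bg-2}\,\mathrm dV_g(y)\,\mathrm dt&\leq C\rho(x)^\bg,\\
\int_0^T\!\!\int H_s(t,x,y)\rho(x)^{-m-\bg}\,\mathrm dV_g(x)\,\mathrm dt&\leq C\rho(y)^{2-m-\bg}.
\end{align*}
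These inequalities say that $\rho^{-\bg}G_s\rho^{\bg-2}$ is bounded on $L^\infty$ and on $L^1$ for the measure $\rho^{-m}\mathrm dV_g\,\mathrm dt$. It is therefore bounded on $L^p$, that is,
\begin{equation}\label{Zero}
\|G_sf\|_{L^p(L^p_\bg)}\leq C\|f\|_{L^p(L^p_{\bg-2})}.
\end{equation}
A weak limit of $G_sf$ along a sequence $s\to0$ (weak-$*$ if $p=\infty$) solves $P_\Lambda u=f$ and obeys the same bound. Now apply Theorem \ref{Interior} on each rescaled ball $B_\nu$, with $L=\rho_\nu^2(\Delta-\Lambda\rho^{-2})$ and $S=T/\rho_\nu^2$. Multiplying by $\rho_\nu^{-\bg}$ and taking the $\ell^p$-norm gives the estimate for $u$. The equation gives the one for $\partial_tu$.

For uniqueness, let $u\in L^p(E^k_\bg)$ satisfy $P_\Lambda u=0$. Put $\eta_s=\eta(\rho/s)$, where $\eta$ is smooth, vanishes on $(0,2]$, and equals $1$ on $[3,\infty)$. Then $\eta_su=-G_s[\Delta,\eta_s]u$. For small $\varepsilon>0$ we may use \eqref{Zero} at the weight $\bg-\varepsilon$, and it gives $\|\eta_su\|_{L^p(L^p_{\bg-\varepsilon})}\leq Cs^\varepsilon\|u\|_{L^p(E^k_\bg)}$. Letting $s\to0$ we obtain $u=0$.
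\end{proof}

For $\Lambda=0$ the proposition applies exactly to the weights $\ba\in(2-m,0)^n$. By uniqueness the solution operators for these weights agree on common domains. We denote them all by $K$, and we write $P=P_0$. In view of \eqref{Embed}, for every admissible $\bg$ and every $f\in L^p(X^{k-2}_{\bg-2})$ the function $Kf$ is defined, and it is the only possible solution of \eqref{Heat} in $L^p(X^k_\bg)$.

\section{The Cauchy problem for the heat equation}\label{Cauchy}

\subsection{Raising the weight}
Call an admissible weight $\bg$ \emph{good} if $K$ is bounded from $L^p(X^{k-2}_{\bg-2})$ to $L^p(X^k_\bg)$. By Proposition \ref{Barrier}, all weights in $(2-m,0)^n$ are good. We first show that only the time derivative has to be estimated.

\begin{Prop}\label{Criterion}
If $\bg$ is admissible and $\partial_tK$ is bounded from $L^p(E^{k-2}_{\bg-2})$ to $L^p(X^{k-2}_{\bg-2})$, then $\bg$ is good.
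\end{Prop}

\begin{proof}
Let $f\in L^p(X^{k-2}_{\bg-2})$ have asymptotic part $\Psi b$, where $b\in L^p(V_{\bg-2})$. Solve the ordinary differential equation $c'=\Delta_Cc+b$, $c(0)=0$, in the finite dimensional space $V_{\bg-2}$. Then $\Psi c\in L^p(X^k_\bg)$, and $f-P\Psi c\in L^p(E^{k-2}_{\bg-2})$ by \eqref{LiftEq}, both with norms controlled by that of $f$. So we may assume $f\in L^p(E^{k-2}_{\bg-2})$.

Let $u=Kf$. The hypothesis bounds $\partial_tu$, and hence also $u=\int_0^t\partial_tu$, in $L^p(X^{k-2}_{\bg-2})$. It remains to apply Proposition \ref{Elliptic}, for almost every $t$, to
\[
(1-\Delta)u=u+f-\partial_tu.\qedhere
\]
\end{proof}

The next proposition is the main step.

\begin{Prop}\label{Step}
If $\bg$ is good, then $\partial_tK$ is bounded from $L^p(E^{k-2}_\bg)$ to $L^p(X^{k-2}_\bg)$. Consequently $\bg+2$ is good if it is admissible.
\end{Prop}

\begin{proof}
Choose $\Lambda>\max_iq(\gamma_i+2)$. For $f\in L^p(E^{k-2}_\bg)$ put
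\[
w=K_\Lambda f,\qquad v=K(\Lambda\rho^{-2}\partial_tw).
\]
Proposition \ref{Barrier} at the weight $\bg+2$ bounds $w$ in $L^p(E^k_{\bg+2})$ and $\partial_tw$ in $L^p(E^{k-2}_\bg)$. Thus $\Lambda\rho^{-2}\partial_tw$ is bounded in $L^p(E^{k-2}_{\bg-2})$, and as $\bg$ is good, $v$ is bounded in $L^p(X^k_\bg)$. Now
\[
Pw=f-\Lambda\rho^{-2}w\qquad\mbox{and}\qquad P\int_0^tv=\Lambda\rho^{-2}w.
\]
By uniqueness $Kf=w+\int_0^tv$. Hence $\partial_tKf=\partial_tw+v$, which is \eqref{Identity} and gives the required bound. The last assertion follows from Proposition \ref{Criterion}.
\end{proof}

For $m=3$ the interval $(2-m,0)$ is too short for steps of length two to reach every weight. We fill the gaps by a dyadic form of interpolation between weights, in the manner of Stein and Weiss \cite{SW}.

\begin{Prop}\label{Fill}
If $\ba\in(2-m,0)^n$, $0<s<2$, and $\ba+s$ is admissible, then $\ba+s$ is good.
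\end{Prop}

\begin{proof}
Put $\bd=\ba+s-2$ and $A=\partial_tK$, and let $\|\cdot\|_c$ be the norm of $L^p(E^{k-2}_{\bd+c})$. The operator $A$ is bounded in $\|\cdot\|_c$ for $c=-s$ by Proposition \ref{Barrier}, and for $c=2-s$ by Proposition \ref{Step}. By Proposition \ref{Criterion} it suffices to bound it for $c=0$.

Take a partition of unity $\zeta_j=\zeta(2^j\rho)$, $j\geq0$, with $\zeta$ smooth and supported in $(\frac12,2)$. Then $\|f\|_0$ is comparable to the $\ell^p$-norm of the sequence $\|\zeta_jf\|_0$, and $\|\zeta_jf\|_c$ is comparable to $2^{jc}\|\zeta_jf\|_0$. For both values of $c$ we get
\[
\|\zeta_lA\zeta_jf\|_0\leq C2^{-lc}\|A\zeta_jf\|_c\leq C2^{(j-l)c}\|\zeta_jf\|_0.
\]
The better of the two factors is at most $2^{-\varepsilon|j-l|}$, where $\varepsilon=\min\{s,2-s\}$. Since $\sum_j\zeta_jf$ converges to $f$ in $\|\cdot\|_{-s}$, we may sum over $j$. Young's inequality for sequences then gives $\|Af\|_0\leq C\|f\|_0$.
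\end{proof}

\begin{Prop}\label{All}
Every admissible weight is good.
\end{Prop}

\begin{proof}
Let $\bg$ be admissible and fix $i$. Write $\gamma_i=a_i+s+2l$ with $a_i\in(2-m,0)$, $0\leq s<2$, and $l\in\{0,1,\ldots\}$. Choose the other components of $\ba$ in $(2-m,0)$ so that $\bg^{(i)}=\ba+s+2l$ is admissible. As $\mathcal E_j+2\subset\mathcal E_j$ for all $j$, the weights $\ba+s,\ba+s+2,\ldots,\bg^{(i)}$ are all admissible. By Propositions \ref{Fill} and \ref{Step} they are all good.

Now let $f\in L^p(X^{k-2}_{\bg-2})$ and $u=Kf$. For a function supported in $S_i$ only the $i$-th component of the weight matters, and $\bg^{(i)}$ and $\bg$ have the same $i$-th component. Also $[\Delta,\chi_i]u$ has compact support in $M'$ and is controlled by Proposition \ref{Barrier}. Therefore
\[
\chi_iu=K\bigl(\chi_if-[\Delta,\chi_i]u\bigr)
\]
is bounded in $L^p(X^k_{\bg^{(i)}})$, and hence in $L^p(X^k_\bg)$. The remainder $u-\sum_i\chi_iu$ has compact support in $M'$, so Proposition \ref{Barrier} bounds it too.
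\end{proof}

\subsection{Maximal Sobolev regularity}
We can now deduce \cite[Thm.~4.8]{Behrndt}.

\begin{Thm}\label{Sobolev}
Let $(M,g)$ be a compact Riemannian manifold with conical singularities of dimension $m\geq3$. Let $T>0$, $k\geq2$, $p\in(1,\infty)$, and let $\bg>2-m$ satisfy $\gamma_i\notin\mathcal E_i$ for all $i$. For every $f\in L^p(I;W^{k-2,p}_{\bg-2,\sP})$ the problem \eqref{Heat} has exactly one solution
\[
u\in L^p(I;W^{k,p}_{\bg,\sP})\cap W^{1,p}(I;W^{k-2,p}_{\bg-2,\sP}),
\]
and the map $f\mapsto u$ is bounded.
\end{Thm}

\begin{proof}
Proposition \ref{All} bounds $u=Kf$ in the first space. The equation $\partial_tu=\Delta u+f$ then bounds it in the second. Uniqueness was noted at the end of \S\ref{Potential}.
\end{proof}

\subsection{Maximal H\"older regularity}
From now on $E^l_\bg=C^{l,\alpha}_\bg$. The spaces $C^j(I;X)$ and $C^{j,\alpha/2}(I;X)$ consist of maps whose derivatives up to order $j$ are bounded and continuous, with the $j$-th derivative uniformly H\"older continuous in the second case. Proposition \ref{All} already contains the spatial estimates. Regularity in time will come from the following interpolation inequality.

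\begin{Prop}\label{Interpolation}
Let $\bg$ be admissible and $s>0$. If $\|v\|_{X^k_\bg}\leq1$ and $\|v\|_{X^{k-2}_{\bg-2}}\leq s^2$, then $\|v\|_{C^k_{\bg-\alpha,\sP}}\leq Cs^\alpha$.
\end{Prop}

\begin{proof}
Since $X^k_\bg\subset C^k_{\bg-\alpha,\sP}$, we may assume that $s$ is small. Write $v=v_0+\sum_jc_j\Psi v_j$, where $v_0\in E^k_\bg$ and the $v_j$ form a basis of $V_\bg$, each being homogeneous of degree $\gamma_i-e_j$ on one of the cones $C_i$. The terms with $e_j>2$ have $|c_j|\leq Cs^2$, and we subtract them from $v$. Then all $e_j$ lie in $(0,2)$ and $\|v\|_{E^{k-2}_{\bg-2}}\leq Cs^2$.

Say that a function has size $\sigma(\rho)$ in a local norm if this norm, on each rescaled ball $B_\nu$, is at most $C\rho_\nu^\bg\sigma(\rho_\nu)$. Thus $v_0$ has size $1$ in $C^{k,\alpha}$, and $v$ has size $(s/\rho)^2$ in $C^{k-2,\alpha}$. In particular $|\sum_jc_j\Psi v_j|\leq Cs^{\gamma_i}$ on $S_i\cap\{s\leq r\leq2s\}$. Rescaled to a fixed annulus and normalized, the $\Psi v_j$ converge as $s\to0$ to the linearly independent functions $v_j$. It follows that $|c_j|\leq Cs^{e_j}$, so $c_j\Psi v_j$ has size $(s/\rho)^{e_j}$ in $C^{k,\alpha}$.

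The asymptotic part of $v$ at the weight $\bg-\alpha$ consists of the terms with $e_j>\alpha$, and their coefficients are $O(s^\alpha)$. We must show that the remainder
\[
v_0+\sum_{e_j\leq\alpha}c_j\Psi v_j=v-\sum_{e_j>\alpha}c_j\Psi v_j
\]
has size $(s/\rho)^\alpha$ in $C^k$. Where $\rho\leq s$, every term on the left has this size. Where $\rho\geq s$, so does every term of the sum on the right. In that region $v$ has size $1$ in $C^{k,\alpha}$, and the standard inequality $\|v\|_{C^k}\leq C\|v\|_{C^{k,\alpha}}^{1-\alpha/2}\|v\|_{C^{k-2,\alpha}}^{\alpha/2}$ on each ball completes the proof.
\end{proof}

\begin{Thm}\label{Hoelder}
Let $(M,g)$, $T$, $k$, and $\bg$ be as in Theorem \ref{Sobolev}, and let $\alpha\in(0,1)$. For every $f\in C^0(I;C^{k-2,\alpha}_{\bg-2,\sP})$ the problem \eqref{Heat} has exactly one solution
\[
u\in C^0(I;C^{k,\alpha}_{\bg,\sP})\cap C^1(I;C^{k-2,\alpha}_{\bg-2,\sP}).
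\]
This solution lies in $C^{0,\alpha/2}(I;C^k_{\bg-\alpha,\sP})$. If moreover $f\in C^{0,\alpha/2}(I;C^{k-2}_{\bg-\alpha-2,\sP})$, then $u\in C^{1,\alpha/2}(I;C^{k-2}_{\bg-\alpha-2,\sP})$.
\end{Thm}

\begin{proof}
Uniqueness holds as before. By Proposition \ref{All} and the equation, $u=Kf$ is essentially bounded in $X^k_\bg$ and Lipschitz in $X^{k-2}_{\bg-2}$. By the Arzel\`a--Ascoli theorem, bounds in $X^k_\bg$ for such a function that hold for almost every $t$ hold for every $t$.

For $\theta\in C^\infty_\cs(I)$ we have $\theta u=Kh$, where $h=\theta f+\theta'u$ is uniformly continuous with values in $X^{k-2}_{\bg-2}$. Since $K$ commutes with time delays,
\[
\sup_t\|(\theta u)(t)-(\theta u)(t-\tau)\|_{X^k_\bg}\leq C\sup_t\|h(t)-h(t-\tau)\|_{X^{k-2}_{\bg-2}}\longrightarrow0
\]
as $\tau\downarrow0$. Hence $u\in C^0(I;X^k_\bg)$, and $\partial_tu=\Delta u+f\in C^0(I;X^{k-2}_{\bg-2})$.

Proposition \ref{Interpolation}, applied to a fixed multiple of $u(t)-u(t')$ with $s=|t-t'|^{1/2}$, gives $u\in C^{0,\alpha/2}(I;C^k_{\bg-\alpha,\sP})$. The last assertion follows from $\partial_tu=\Delta u+f$.
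\end{proof}

\subsection{The weight in the time H\"older norm}
The statement of \cite[Thm.~4.5]{Behrndt} has $\bg$ in place of $\bg-\alpha$ in the three time H\"older spaces of Theorem \ref{Hoelder}. Every free term allowed there is allowed here. The next proposition shows that the stronger conclusion fails, even for a free term that is smooth and independent of time.

\begin{Prop}\label{Sharp}
Let $2-m<\bg<0$, $f=\rho^{\bg-2}$, and $0\leq\vartheta<\alpha$. Then the solution in Theorem \ref{Hoelder} does not lie in $C^{1,\alpha/2}(I;C^0_{\bg-\vartheta-2})$.
\end{Prop}

\begin{proof}
Suppose that it does. As $t\to0$ we have $\Delta u(t)\to0$ in the sense of distributions, so $\partial_tu(t)\to f$. Hence
\[
|u-t\rho^{\bg-2}|\leq Ct^{1+\alpha/2}\rho^{\bg-\vartheta-2},\qquad\mbox{while}\qquad|u|\leq C\rho^\bg.
\]
At $t=N\rho(x)^2$ this gives $N\leq C+CN^{1+\alpha/2}\rho(x)^{\alpha-\vartheta}$. Letting $\rho(x)\to0$ with $N>C$ fixed, we reach a contradiction.
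\end{proof}

\begin{Rem}\label{Printed}
The H\"older norm printed in \cite[\S2.1]{Behrndt} contains $[\nabla^lu]_{\alpha,\bg-l}$, without the shift by $\alpha$. Denote the resulting space by $\widetilde C^{l,\alpha}_\bg$, so that $C^{l,\alpha}_{\bg+\alpha}\subset\widetilde C^{l,\alpha}_\bg\subset C^{l,\alpha}_\bg$. With this literal reading, \cite[Thm.~4.5]{Behrndt} holds under an additional hypothesis but not in general.

(i) It holds if no interval $[\gamma_i,\gamma_i+\alpha]$ meets $\mathbb Z\cup\mathcal E_i$. To see this, let $\bd$ be $\bg$ or $\bg-2$, and let $v\in\widetilde C^{l,\alpha}_\bd$. For $j=l$, the function $|\nabla^jv|$ varies by $O(r^{\delta_i+\alpha-j})$ along each radial segment from $r/2$ to $r$. Sum over dyadic segments, outwards if $\delta_i+\alpha<j$ and towards the singularity if $\delta_i>j$. This gives $|\nabla^jv|=O(r^{\delta_i+\alpha-j})$, and we can repeat the argument for $j=l-1,\ldots,0$. So $\widetilde C^{l,\alpha}_\bd=C^{l,\alpha}_{\bd+\alpha}$. Since also $V_\bd=V_{\bd+\alpha}$, the printed statement is Theorem \ref{Hoelder} at the weight $\bg+\alpha$.

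(ii) Let $g=g_1$ near $x_1$, and let $r^\lambda\varphi\neq0$ be harmonic on $C_1$ with $\lambda>0$ not an integer. For instance, $\Sigma_1$ can be a round sphere of generic radius. Choose an admissible $\bg$ with $\gamma_1<\lambda<\gamma_1+\alpha$, and put $\psi=\chi_1r^\lambda\varphi$. Then $\Delta\psi\in C^\infty_\cs$, so $f=\psi-t\Delta\psi$ satisfies the printed hypothesis. The only candidate for a solution is $u=t\psi$, which has no asymptotic part at the weight $\bg$. But near $x_1$ the derivative $\partial_r^k\psi$ is a nonzero multiple of $r^{\lambda-k}\varphi$, so $[\nabla^k\psi]_{\alpha,\bg-k}=\infty$ and the printed conclusion fails.
\end{Rem}

\end{document}
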